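\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Bosonization on the lattice: exact amplitudes of all the higher harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-particle Green function of lattice fermions with a hard-core repulsion of arbitrary range is expanded at large distances to all orders, for any filling. Haldane's series in the harmonics $(2m+1)k_F$ is proved without field-theoretic assumptions, and the amplitude of every harmonic is found in closed form. The same argument proves the conjectured periodic Fisher--Hartwig expansion for the counting statistics of free lattice fermions.
\end{abstract}

\maketitle

Most of what is known about interacting electrons in one dimension rests on their description in terms of bosons. This description began with the solution of the Luttinger model and the computation of its correlation functions \cite{lutt}. Haldane \cite{haldane} later argued that it applies to a whole class of quantum liquids, provided that the electron operator is written as an infinite sum of harmonics,
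\begin{equation}
\Psi(x)\simeq\sum_{m\in\mathbb Z}c_m\,e^{i(2m+1)k_Fx}\,
e^{i(m+1)\Phi_R(x)+im\Phi_L(x)} . \label{bos}
\end{equation}
Here $\Phi_R,\Phi_L$ are the chiral boson fields. Keeping the leading power of each harmonic, one then expects
\begin{equation}
{\cal G}(x)=\langle\Psi^\dagger(x)\Psi(0)\rangle\simeq
\sum_{m\ge0}(-1)^mA_m\frac{\sin[(2m+1)k_Fx]}{x^{\alpha_m}},\qquad
\alpha_m=\frac1{2K}+\frac{(2m+1)^2K}{2}, \label{hal}
\end{equation}
with $K$ the Luttinger parameter. The effective theory does not fix the amplitudes $A_m$, and it does not prove that a given lattice model obeys (\ref{hal}).

Ferrer, Gonz\'alez and Mart\'{\i}n-Delgado \cite{fgm} raised the problem of making (\ref{bos}) quantitative. They obtained a value of $c_1$ from the compactness of the free band, for small $k_F$, and assumed that it is unchanged by the interaction. Much has been learned since. Closed formulas are available for the first amplitudes of the spin correlators of the XXZ chain in zero field \cite{lt}, and replica methods give the amplitudes of the continuum Calogero--Sutherland model \cite{cs}. The most general method relates each amplitude to a finite-size matrix element \cite{shashi,kff}. It gives the lowest fermionic amplitudes perturbatively, and those of the XXZ spin operators in terms of integral equations and Fredholm determinants. These derivations either assume the effective theory or involve continuations and resummations whose errors are not controlled. Rigorous renormalization group methods establish the leading power laws at weak coupling \cite{bfm}, and multiple integrals represent the lattice Green function exactly \cite{ms}. To our knowledge, the complete series (\ref{hal}) has not been proved for any lattice fermion model with $K\ne1$.

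In this paper we prove it for a family of strongly interacting lattice models, and we compute all the $A_m$. The result is given in Eqs.~(\ref{main}) and (\ref{amp}). We first express ${\cal G}$ through a determinant, and then expand the determinant by standard Riemann--Hilbert methods. The main difficulty comes after that, because the higher harmonics are carried by subdominant Fisher--Hartwig branches. The known theorems give the dominant branches \cite{dik} or their nearest neighbours \cite{kkmst}, while the sum over all branches is a conjecture \cite{kkmst,ia}. We establish that sum for our determinant by means of a positivity argument.

Let us first recall the model \cite{gs}. An odd number $N_e$ of spinless fermions move on a ring of $L$ sites with
\begin{equation}
H=-\sum_x{\cal P}\left[\Psi^\dagger(x+1)\Psi(x)+{\rm h.c.}\right]{\cal P}.
\end{equation}
The projector ${\cal P}$ requires at least $p$ empty sites between any two particles. Thus $p=0$ is the free band, and $p=1$ is the chain with infinite nearest-neighbour repulsion. We take $L\to\infty$ with $N_e/L\to\rho$, where $0<\rho<1/(p+1)$, and define
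\begin{equation}
k_F=\pi\rho,\quad K=(1-p\rho)^2,\quad Q=\frac{k_F}{\sqrt K},\quad
a=\frac{pQ}{2\pi},\quad \mu=a+\frac12=\frac1{2\sqrt K}.
\end{equation}
Note that $0<Q<\pi$. The whole range $0<K\le1$ is covered as $p$ and $\rho$ vary.

If the particles sit at $x_0<x_1<\dots$, the coordinates $y_j=x_j-pj$ describe free fermions on a ring of $L'=L-pN_e$ sites. The free Fermi sea has a positive wave function that depends only on the cyclic sequence of gaps, and both Hamiltonians act on that sequence in the same way. By the Perron--Frobenius theorem this function is also the ground state of $H$. Counting the translations of each configuration shows that it must be multiplied by $(L'/L)^{1/2}$ to be normalized. In the limit $L'/L\to\sqrt K$, and the free sea has Fermi momentum $Q$.

For $x\ge1$ the operator $\Psi^\dagger(x)\Psi(0)$ carries a particle past some number $n$ of others. With $r=x-pn$, it produces the change
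\begin{equation}
\{0,y_1,\dots,y_n,y_{n+1},\dots\}\ \longrightarrow\
\{y_1+p,\dots,y_n+p,\,r,\,y_{n+1},\dots\}, \label{move}
\end{equation}
which is allowed precisely when the second sequence is strictly increasing. Let $\gamma(r,n)$ be $(-1)^n$ times the sum, over these moves, of the product of the two Fermi sea amplitudes. Then
\begin{equation}
{\cal G}(x)=\sqrt K\sum_{n\ge0,\ pn<x}\gamma(x-pn,n). \label{sum}
\end{equation}
This is the intervening-particle expansion, which Cheong and Henley \cite{ch} evaluated numerically for $p=1$. A similar sum gives the density correlations of hard rods in the continuum \cite{rods}.

Both configurations in (\ref{move}) have exactly $n$ particles on the sites $1,\dots,r-1$, and the move is one-to-one. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
|\gamma(r,n)|\le P_{r-1}(n), \label{cs}
\end{equation}
where $P_r(n)$ is the probability of finding $n$ free fermions on $r$ consecutive sites. This bound will control the higher harmonics.

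We now compute the generating function
\begin{equation}
F_r(b)=\sum_n\gamma(r,n)\,e^{2\pi ibn},
\end{equation}
which is entire in $b$ and has period one. Take $r>p$. Let $T$ be the one-particle operator that sends $|j\rangle$ to $e^{2\pi ib}|j+p\rangle$ for $0\le j<r-p$, annihilates $|j\rangle$ for $r-p\le j<r$, and fixes the other sites. Let $\hat T$ be the operator that applies $T$ to every particle, and let $d_j$ be the free fermions. Comparison with (\ref{move}) shows that $F_r=\langle d_r^\dagger\hat Td_0\rangle$. The operator $d_r^\dagger\hat Td_0$ is the term linear in $t$ when $T$ is replaced by $T+t|r\rangle\langle0|$ in $\hat T$.

The average $D_r(b)=\langle\hat T\rangle$ is the determinant of $T$ between occupied momenta. We represent $|j\rangle$ by $\zeta^j$, with $\zeta=e^{ik}$ on the arc ${\cal C}=\{|k|\le Q\}$ and measure $d\zeta/2\pi i\zeta$. Summing two geometric series gives $D_r=\det(1+V)$, where $V$ has, with respect to $d\zeta'$, the kernel
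\begin{equation}
V(\zeta,\zeta')=\frac{(\zeta/\zeta')^rg(\zeta')-g(\zeta)}{2\pi i(\zeta-\zeta')},
\qquad g=e^{2\pi i\beta}-1,\qquad\beta(k)=b+\frac{pk}{2\pi}. \label{ker}
\end{equation}
The term $t|r\rangle\langle0|$ adds $t\zeta^r/2\pi i\zeta'$ to this kernel. Formula (\ref{ker}) makes sense for real $r$ and complex $p$, and we allow such values for the moment, with $Q$ fixed. We write $\beta_\pm=\beta(\pm Q)=b\pm a$.

The kernel has the integrable form ${\bf e}^T(\zeta)\tilde{\bf e}(\zeta')/(\zeta-\zeta')$, with ${\bf e}=(\zeta^r,g)^T$ and $\tilde{\bf e}=(g\zeta^{-r},-1)^T/2\pi i$. Put ${\bf u}=(1+V)^{-1}{\bf e}$ and
\begin{equation}
Y(\zeta)=1+\int_{\cal C}\frac{{\bf u}(\zeta')\,\tilde{\bf e}^T(\zeta')}{\zeta'-\zeta}\,d\zeta' .
\end{equation}
This matrix is analytic off ${\cal C}$, tends to 1 at infinity and has at most logarithmic singularities at the endpoints. Its boundary values from inside ($+$) and outside ($-$) the unit circle satisfy $Y_+=Y_-J$, with
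\begin{equation}
J=\begin{pmatrix}1+g&-\zeta^r\\ g^2\zeta^{-r}&1-g\end{pmatrix}
=\begin{pmatrix}1&0\\ \frac{g^2\zeta^{-r}}{1+g}&1\end{pmatrix}
e^{2\pi i\beta\sigma_3}
\begin{pmatrix}1&-\frac{\zeta^r}{1+g}\\0&1\end{pmatrix}
\equiv J_l\,e^{2\pi i\beta\sigma_3}J_u .
\end{equation}
These conditions determine $Y$, and they can be satisfied if and only if $D_r\ne0$ \cite{iiks}. We need two identities,
\begin{equation}
F_r=-D_r\,Y_{12}(0),\qquad
\partial_r\ln D_r=\int_{-\infty}^0\left[Y^{-1}(w)Y'(w)\right]_{11}dw . \label{ids}
\end{equation}
The first is the formula for a rank-one perturbation of a determinant. For the second, we note that
\[
\partial_rV=\int_{-\infty}^0\frac{e_1(\zeta)\,\tilde e_1(\zeta')}{(\zeta-w)(\zeta'-w)}\,dw,
\qquad (1+V)\frac{\bf u}{\zeta-w}=Y(w)\frac{\bf e}{\zeta-w},
\]
the latter by partial fractions, and take the trace of $(1+V)^{-1}\partial_rV$.

We solve this problem for large $r$ by the nonlinear steepest descent method \cite{dz}, following Ref.~\cite{kkmst} with the changes required by our $J$. The parameters range over compact subsets of the domain $|{\rm Re}\,b|<1/8$, ${\rm Re}\,a>-1/2$. Let $\hat Y$ equal $YJ_u^{-1}$ in a thin lens on the inner side of ${\cal C}$, $YJ_l$ in a thin lens on the outer side, and $Y$ elsewhere. Away from the endpoints, the jumps on the lens boundaries are exponentially close to 1. The remaining jump on ${\cal C}$ is that of $e^{\phi\sigma_3}$, where
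\begin{equation}
\phi(\zeta)=\int_{\cal C}\frac{\beta(\zeta')\,d\zeta'}{\zeta'-\zeta},\qquad\phi(0)=2iQb .
\end{equation}
Near the endpoint $k=\epsilon Q$, with $\epsilon=\pm$, we have $\phi=\epsilon\beta(k)\ln(\epsilon k-Q)+\phi_\epsilon(k)$ with $\phi_\epsilon$ analytic. Let $\ell(t)=\ln|2\sin(t/2)|$. For real $k$ outside the arc, $\phi=iQb+\int\beta(k')\,\partial_{k'}\ell(k'-k)\,dk'$, and an integration by parts gives
\begin{equation}
\phi_\epsilon(\epsilon Q)=iQb+(a-\epsilon b)\ln(2\sin Q)-\frac p{2\pi}\int_0^{2Q}\ell(t)\,dt. \label{phi}
\end{equation}

The local solutions are built from the Tricomi function $U(c;w)\equiv U(c,1,w)$. Its relevant properties are \cite{dlmf}
\begin{align}
U(c;e^{2\pi i}w)&=e^{-2\pi ic}U(c;w)+\frac{2\pi i\,e^{-i\pi c}}{\Gamma(c)^2}\,e^w\,U(1-c;e^{i\pi}w),\label{mon}\\
U(c;w)&\sim w^{-c}\sum_{j\ge0}\frac{(c)_j^2}{j!}(-w)^{-j},\qquad|\arg w|<3\pi/2. \label{asy}
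\end{align}
For $|\arg\xi|<\pi$ define
\begin{equation}
M^+(\xi)=\begin{pmatrix}
e^{i\pi\beta/2}\,U(-\beta;e^{-i\pi/2}\xi)&
\dfrac{\Gamma(1+\beta)^2}{2\pi i\,e^{i\pi\beta/2}}\,U(1+\beta;e^{i\pi/2}\xi)\\[3mm]
-\dfrac{2\pi i\,e^{3i\pi\beta/2}}{\Gamma(\beta)^2}\,U(1-\beta;e^{-i\pi/2}\xi)&
e^{i\pi\beta/2}\,U(\beta;e^{i\pi/2}\xi)\end{pmatrix},
\end{equation}
and obtain $M^-$ by the replacements $i\to-i$, $\beta\to-\beta$. We evaluate $M^\epsilon$ at $\xi=r(\epsilon k-Q)$ and $\beta=\beta(k)$. Applying (\ref{mon}) to each entry shows that its jump on ${\cal C}$ is $J$, with $e^{i\epsilon\xi}$ in place of $\zeta^r$. Once the lens factors are included, (\ref{mon}) and (\ref{asy}) give, uniformly in $\arg\xi$,
\begin{equation}
\hat M^\epsilon\sim\Big(1+\sum_{j\ge1}\frac{m^\epsilon_j}{\xi^j}\Big)\xi^{\epsilon\beta\sigma_3},\qquad
(m_1^\epsilon)_{11}=-i\epsilon\beta^2,\qquad
(m_1^\epsilon)_{12}=-\frac{e^{-i\pi\beta}}{2\pi}\Gamma(1+\epsilon\beta)^2. \label{m1}
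\end{equation}
The $m_j^\epsilon$ are analytic in $\beta$ except at $\epsilon\beta=-1,-2,\dots$, and $\det M^\epsilon=1$ by Liouville's theorem.

Take fixed discs $|k-\epsilon Q|<\delta$, with $\delta<\min(Q,\pi-Q)$ and $|p|\delta\le\pi/4$. We set
\[
\tau=e^{iQr}r^{-2b},\qquad
\Lambda_\epsilon=\tau^\epsilon e^{2\phi_\epsilon(k)}r^{-p(\epsilon k-Q)/\pi},\qquad
W_\epsilon=r^{-a\sigma_3}\Lambda_\epsilon^{\sigma_3/2}M^\epsilon e^{-i\epsilon Qr\sigma_3/2}.
\]
Let $R=r^{a\sigma_3}\hat Ye^{-\phi\sigma_3}r^{-a\sigma_3}$ outside the discs, and $R=r^{a\sigma_3}YW_\epsilon^{-1}r^{-a\sigma_3}$ inside them. Inside, $R$ has no jump and at most logarithmic growth, so it is analytic. On the two circles
\begin{equation}
R^{\rm out}\sim R^{\rm in}\Big(1+\sum_{j\ge1}r^{-j}Z_j\Big),\qquad
Z_j=\frac{\Lambda_\epsilon^{\sigma_3/2}m_j^\epsilon\Lambda_\epsilon^{-\sigma_3/2}}{(\epsilon k-Q)^j}.
\end{equation}
This jump is $1+O(r^{-1/2})$. Hence $R$, and with it $Y$, exists for large $r$, and the Neumann series gives $R\sim\sum_{n\ge0}r^{-n}R_n$ with $R_0=1$. Here and below, $\sim$ means that for every $N$ only finitely many terms fail to be $O(r^{-N})$, and that their sum is accurate to $O(r^{-N})$, locally uniformly in the parameters.

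The term $R_n^{\rm out}$ is the sum of the principal parts of $\sum_{j=1}^nR^{\rm in}_{n-j}Z_j$ at $\zeta=e^{\pm iQ}$. By induction it is rational in $\zeta$, polynomial in $\ln r$, and a Laurent polynomial in $\tau$ of degree at most $n$. Its diagonal entries are even in $\tau$ and the others are odd. The principal part of $1/(\epsilon k-Q)$ equals $-i\epsilon$ at $\zeta=0$, so that (\ref{m1}) gives
\begin{equation}
R_1(0)_{11}=-2(a^2+b^2),\qquad
R_1(0)_{12}=\sum_\epsilon\frac{i\epsilon\,\tau^\epsilon}{2\pi}\,
e^{2\phi_\epsilon(\epsilon Q)-i\pi\beta_\epsilon}\,\Gamma(1+a+\epsilon b)^2 . \label{r1}
\end{equation}

The negative real axis avoids the discs and the lenses. The identities (\ref{ids}) therefore become
\begin{equation}
F_r=-D_r\,e^{-2iQb}r^{-2a}R_{12}(0),\qquad
\partial_r\ln D_r=2iQb+\int_{-\infty}^0[R^{-1}R']_{11}\,dw. \label{ids2}
\end{equation}
The last integral starts with $R_1(0)_{11}/r$. Its other terms are multiples of $r^{-n}\tau^l(\ln r)^j$, with $n\ge2$, $l$ even and $|l|\le n$. We integrate them over the continuous variable $r$. For $l\ne0$ the frequency $lQ$ does not vanish, and repeated integration by parts produces terms of the same type without lowering $n$. It follows that
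\begin{equation}
D_r\sim E(a,b)\,e^{2iQbr}r^{-2(a^2+b^2)}\Big(1+\sum_{n\ge1}r^{-n}D^{(n)}\Big), \label{dr}
\end{equation}
where $D^{(n)}$ is polynomial in $\ln r$ and is an even Laurent polynomial in $\tau$ of degree at most $n$. The constant $E$ is analytic in our domain, being a locally uniform limit of analytic functions.

To fix $E$ we use Theorem 2.1 of Ref.~\cite{kkmst}. It concerns the kernel
\[
\sqrt{g(\lambda_1)g(\lambda_2)}\;
\frac{e_+(\lambda_1)e_-(\lambda_2)-e_-(\lambda_1)e_+(\lambda_2)}{2\pi i(\lambda_1-\lambda_2)},
\qquad e_\pm=e^{\pm(irk+\chi)/2},
\]
on an interval $[-q,q]$. The functions $g,\chi,k$ are holomorphic in a neighbourhood of it, where $|g|<1$, and $k$ is injective, real on the interval and preserves the half-planes. With $1+g=e^{2\pi i\beta}$ and dots for $\lambda$-derivatives, the theorem states that the logarithm of the Fredholm determinant is
\begin{equation}
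\int\beta\,(ir\,dk+d\chi)+\sum_\epsilon\ln\frac{G(1+\beta_\epsilon)G(1-\beta_\epsilon)}
{[2qr\,\dot k(\epsilon q)]^{\beta_\epsilon^2}}+S+o(1), \label{kk}
\end{equation}
where $G$ is the Barnes function and
\[
S=\sum_\epsilon\epsilon\beta_\epsilon\int\frac{\beta_\epsilon-\beta(\lambda)}{\epsilon q-\lambda}\,d\lambda
+\frac12\iint\frac{\dot\beta(\lambda_1)\beta(\lambda_2)-\beta(\lambda_1)\dot\beta(\lambda_2)}{\lambda_1-\lambda_2}\,d\lambda_1d\lambda_2 .
\]
In the variable $\lambda=\tan(k/2)$, our kernel is conjugate to this one by a multiplication operator, with $\chi=-\ln g$. The hypotheses hold on the open set $|a|\ll|b|\ll1$, where $g$ is small and has no zeros near the arc.

The term with $d\chi=-\pi(i+\cot\pi\beta)\,d\beta$ is evaluated with
\[
\int_0^\beta\pi t\cot\pi t\,dt=\beta\ln2\pi+\ln\frac{G(1-\beta)}{G(1+\beta)} .
\]
Integration by parts turns $S$ into
\[
(\beta_+-\beta_-)^2\ln2q-2\sum_\epsilon\epsilon\beta_\epsilon\int\ln|\lambda-\epsilon q|\,d\beta
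+\iint\ln|\lambda_1-\lambda_2|\,d\beta_1d\beta_2 .
\]
We insert $\ln|\lambda_1-\lambda_2|=\ell(k_1-k_2)-\frac12\ln(\dot k_1\dot k_2)$ and $2q\dot k(\pm q)=2\sin Q$. The terms in $\dot k$ cancel, leaving $S=4a^2\ln(2\sin Q)-(p^2/2\pi^2)\int_0^{2Q}t\,\ell(t)\,dt$. Altogether,
\begin{equation}
E=\frac{G(1+a+b)^2\,G(1+a-b)^2}{(2\pi)^{2a}\,e^{2\pi iab}}\,(2\sin Q)^{2a^2-2b^2}
\exp\Big[-\frac{p^2}{2\pi^2}\int_0^{2Q}t\,\ell(t)\,dt\Big]. \label{E}
\end{equation}
By analyticity this holds in the whole domain.

We return now to integer $p$ and $r$. Equations (\ref{ids2}) and (\ref{dr}) give, for $|{\rm Re}\,b|<1/8$,
\begin{equation}
f_r(b)\equiv e^{-2iQbr}r^{2\mu^2+2b^2}F_r(b)\sim
\sum_{h,j}e^{2iQhr}\,r^{-4hb-2h^2-j}\,C_{h,j}(b,\ln r). \label{f}
\end{equation}
Here $2h$ is the power of $\tau$, so that $h\in\mathbb Z+\frac12$. The index $j$ is an integer with $2h^2+j\ge2|h|-\frac12$. The $C_{h,j}$ are polynomials in $\ln r$. By construction their only possible singularities in $b$ are at the poles of $\Gamma(1+a\pm b)$. They are therefore analytic in the cut plane $\Omega=\mathbb C\setminus\{b\in\mathbb R:|b|\ge1\}$.

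Combining (\ref{phi}), (\ref{r1}) and (\ref{E}) with $G(1+z)=\Gamma(z)G(z)$, we find $C_{\pm1/2,0}(b)=C_0(b\pm\frac12)$, where
\begin{align}
C_0(v)&=\frac{e^{-2\pi i\mu v-\Xi}}{(2\pi)^{2\mu}}\,(2\sin Q)^{2\mu^2-2v^2}\,
G(1+\mu+v)^2\,G(1+\mu-v)^2, \label{c0}\\
\Xi&=\frac p\pi\int_0^{2Q}\Big(1+\frac{pt}{2\pi}\Big)\ln\Big(2\sin\frac t2\Big)dt. \label{xi}
\end{align}

The expansion (\ref{f}) is not yet sufficient. It holds only in a narrow strip, whereas $\gamma(r,n)$ involves a full period of $b$. It also allows large negative $j$, and it does not identify the coefficients with $|h|>\frac12$. The missing information is contained in (\ref{cs}). Let $D^0_r(b)=\sum_nP_r(n)e^{2\pi ibn}$, which is $D_r$ for $p=0$. Then $|F_r(b)|\le D^0_{r-1}(i\,{\rm Im}\,b)$, and (\ref{dr}) gives
\begin{equation}
f_r(b)=O\big(r^{2\mu^2+2({\rm Re}\,b)^2}\big) \label{bound}
\end{equation}
on every compact subset of $\mathbb C$. We show in three steps that {\em this bound and the periodicity of $F_r$ determine all the branches from the first one}.

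The first step is to prove that $C_{h,j}=0$ for $j<-2\mu^2-1$. Fix $h$, and suppose that the smallest $j$ with $C_{h,j}\not\equiv0$ lies in that range. Let $c(b)(\ln r)^l$ be the leading term of this $C_{h,j}$, and let $d=h^2+1$. Choose $b_0$ on the imaginary axis with ${\rm Im}\,b_0>2d^2$ and $c(b_0)\ne0$. Consider
\begin{equation}
I=\int_{b_0-2id^2}^{b_0+2id^2}r^{(b-b_0)^2/d^2}\,e^{-2iQhr}\,r^{4hb+2h^2}f_r(b)\,db .
\end{equation}
We move the segment to ${\rm Re}\,b=-h$. By (\ref{bound}) the integrand there is $O(r^{2\mu^2+1})$. On the two horizontal sides it is $O(r^{2\mu^2+2h^2+1-4d^2})$, which is smaller. Hence $I=O(r^{2\mu^2+1})$.

On the other hand, we may insert (\ref{f}) on the original segment. Up to $O(1)$, only the finitely many terms $(h',j')$ with $2h'^2+j'\le2h^2$ matter. For $h'\ne h$ we move the segment to ${\rm Re}\,b=d\,{\rm sgn}(h'-h)$, staying in the upper half-plane. Apart from logarithms, the new segment contributes $O(r^{2h^2+1-4d})$ and the horizontal sides $O(r^{2h^2+1-4d^2})$. These terms are therefore bounded. For $h'=h$, Laplace's method gives a nonzero multiple of $c(b_0)\,r^{-j}(\ln r)^{l-1/2}[1+o(1)]$. Since $-j>2\mu^2+1$, this contradicts the previous estimate.

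The second step extends (\ref{f}) to all of $\Omega$. The term $(h,j)$ has modulus $r^{2({\rm Re}\,b)^2-2({\rm Re}\,b+h)^2-j}$, apart from logarithms. By the first step, only finitely many terms exceed any given power of $r$ on a compact set. Let $f_r^{(N)}$ be the sum of the terms with $2h^2+j\le N$. Take a bounded domain with closure in $\Omega$ that contains a closed segment of the imaginary axis. The first step and (\ref{bound}) give $f_r-f_r^{(N)}=O(r^B)$ in this domain, with $B$ {\em independent of $N$}. On the segment the same difference is $O(r^{-N})$.

The two-constants theorem \cite{rans} then bounds the difference by $O(r^{-\theta N+(1-\theta)B})$, where $\theta(b)$ is the harmonic measure of the segment. On compact subsets $\theta$ has a positive lower bound. Since $N$ is arbitrary, (\ref{f}) holds throughout $\Omega$.

The third step uses periodicity. In terms of $F_r$, the term $(h,j)$ reads
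\[
e^{2iQ(b+h)r}\,r^{-2\mu^2-2(b+h)^2-j}\,C_{h,j}(b,\ln r).
\]
If ${\rm Re}\,b$ is irrational, different terms have exponents with different real parts, so the coefficients of the expansion are unique. Comparing the expansions of $F_r(b)=F_r(b+1)$ for ${\rm Im}\,b>0$ gives $C_{h+1,j}(b)=C_{h,j}(b+1)$. The functions $C_{h,j}(v-h)$ are thus continuations of a single function $C_j(v)$. It is entire, because the translates of $\Omega$ cover the plane. Taking $h=\frac12$ shows that $C_j=0$ for $j<0$ and that $C_0$ is (\ref{c0}). We have proved that, for all complex $b$,
\begin{equation}
F_r(b)\sim\sum_{v\in b+\frac12+\mathbb Z}e^{2iQvr}\,r^{-2\mu^2-2v^2}
\sum_{j\ge0}r^{-j}\,C_j(v,\ln r). \label{branches}
\end{equation}

The three steps apply equally to $D_r^0$ itself, with integer $h$ and with $\mu$ replaced by zero. No logarithms arise when $p=0$, and we obtain
\begin{equation}
D^0_r(b)\sim\sum_{v\in b+\mathbb Z}\frac{e^{2iQvr}}{(2r\sin Q)^{2v^2}}
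\Big[G(1+v)^2G(1-v)^2+\sum_{j\ge1}\frac{C^0_j(v)}{r^j}\Big]
\end{equation}
with entire $C^0_j$. This is the periodic Fisher--Hartwig expansion conjectured in Ref.~\cite{ia} and verified there to tenth order. The proof includes the lines ${\rm Re}\,b\in\mathbb Z+\frac12$, where the zeros of $D_r^0$ accumulate.

We can now perform the sum (\ref{sum}). Put $n=\rho x+\Delta$ and $X=\sqrt K\,x$. Then $r=X-p\Delta$ and $n-Qr/\pi=\Delta/\sqrt K$. Using (\ref{cs}), together with (\ref{dr}) for $p=0$ and $b=\pm i/2\pi$, we get $\gamma(r,n)=O(r\,e^{-|\Delta|/\sqrt K})$. The terms with $|\Delta|>\sqrt x$ are therefore negligible to all orders.

For the other terms we use $\gamma(r,n)=\int_{-1/2}^{1/2}F_r(b)e^{-2\pi ibn}db$. The branches of (\ref{branches}) join into a single integral, and uniformly in $n$
\begin{equation}
\gamma(r,n)=(-1)^n\int_{\mathbb R}\vartheta(v)\,e^{-2\pi iv\Delta/\sqrt K}
\sum_{j=0}^Nr^{-2\mu^2-2v^2-j}\,C_j(v,\ln r)\,dv+O(x^{-N}).
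\end{equation}
Here $\vartheta$ is smooth, has compact support and equals 1 for $|v|\le N$. We expand the inner sum around $r=X$ to order $2N$ in $\Delta/X$, again with error $O(x^{-N})$. Each resulting term has the form
\[
(-1)^nX^{-2\mu^2-j-l}\,\Delta^l\int\varphi(v)\,e^{-2\pi iv\Delta/\sqrt K}dv ,
\]
where $\varphi$ is $\vartheta X^{-2v^2}$ times a polynomial in $\ln X$ with entire coefficients. Every derivative of $\varphi$ is bounded by a power of $\ln X$. The integral thus decays faster than any power of $\Delta$, up to such logarithms, and the sum may be extended to all integers $n$.

Poisson summation, the device by which the discreteness of the particles is usually turned into harmonics \cite{haldane,mfg}, now gives
\begin{equation}
\sum_n(-1)^n\Delta^l\int\varphi(v)\,e^{-2\pi iv\Delta/\sqrt K}dv
=\sqrt K\,\Big(\frac{\sqrt K}{2\pi i}\Big)^l\sum_m\varphi^{(l)}(v_m)\,e^{i(2m+1)k_Fx},
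\end{equation}
with $v_m=(m+\frac12)\sqrt K$. The accumulated error is $O(x^{1/2-N})$, and $N$ is arbitrary. Finally, $2\mu^2+2v_m^2=\alpha_m$ and $e^{-2\pi i\mu v_m}=(-1)^m/i$.

We have reached our main result. {\em For every integer $p\ge0$ and every density $0<\rho<1/(p+1)$, the Green function has, as $x\to\infty$, the complete asymptotic expansion}
\begin{equation}
{\cal G}(x)\sim\sum_{m\in\mathbb Z}\frac{e^{i(2m+1)k_Fx}}{x^{\alpha_m}}
\Big[\frac{(-1)^mA_m}{2i}+\sum_{j\ge1}\frac{\Pi_{m,j}(\ln x)}{x^j}\Big], \label{main}
\end{equation}
{\em where the $\Pi_{m,j}$ are polynomials and}
\begin{equation}
A_m=\frac{2K\,e^{-\Xi}\,(2\sin Q)^{1/K}}{(2\pi)^{1/\sqrt K}\,(2\sqrt K\sin Q)^{\alpha_m}}
\prod_\pm G\Big(1+\frac{1\pm(2m+1)K}{2\sqrt K}\Big)^2 . \label{amp}
\end{equation}
Here $K=(1-p\rho)^2$, $Q=\pi\rho/\sqrt K$, and $\Xi$ is the integral (\ref{xi}). Since $A_{-m-1}=A_m$, this proves (\ref{hal}). If the exponentials in (\ref{bos}) are normalized so that their correlators have modulus $x^{-\alpha_m}$, the coefficients of the bosonization formula are $|c_m|^2=A_m/2$.

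The dependence on the interaction is governed by the zeros of $G(1+z)$, which lie at $z=-j$, $j=1,2,\dots$, and have order $j$. For $p=0$ we recover $A_0=1/\pi$ and $A_m=0$ for all $m\ge1$. For $p\ge1$ there are three regimes.
\begin{itemize}
\item At low densities, the amplitude of $\rho/(k_Fx)^{\alpha_m}$ is of order $(p\rho)^{2m}$ for $m\ge0$. In particular $A_1\simeq p^2/4\pi^3k_F^2$. This can be checked, non-rigorously, by the method of Ref.~\cite{shashi}. To first order the core acts on the band $k^2$ as a potential with Fourier transform $-2pq^2$. The matrix element of $\Psi$ to the lowest state of momentum $3k_F$ then has modulus $2\pi p/(k_FL^{5/2})$. Equating its square to $\frac12A_1(2\pi/L)^5$ gives the same $A_1$.
\item At intermediate densities $A_0$ and $A_1$ never vanish, but higher amplitudes have isolated zeros. The leading $5k_F$ term, for instance, disappears at $p\rho=(4-\sqrt6)/5$.
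\item Near close packing, $Q\to\pi$, $\Xi\to0$ and $K\to(p+1)^{-2}$. The leading term of each harmonic decays on the length scale $1/(\pi-Q)$, with a common prefactor $(\pi-Q)^{(p+1)^2}$.
\end{itemize}

We can also compare with Ref.~\cite{fgm}. In the present notation, the propagator found there has $3k_F$ terms with exponents $\alpha_0+2K$ and $\alpha_0+2$. When $\rho$ is irrational the harmonics have distinct wave vectors modulo $2\pi$, and (\ref{main}) shows that the $3k_F$ component starts at $\alpha_1=\alpha_0+4K$. The slower term with exponent $\alpha_0+2K$ is absent. In these models, therefore, a bosonization formula fixed on the free band cannot be carried over unchanged to the interacting theory.

The compactness of the band does have a strong effect on the momentum distribution $n(k)$, since it folds all the harmonics into one Brillouin zone. {\em For $p\ge1$ and irrational $\rho$, $n(k)$ is continuous but is not infinitely differentiable on any interval.} Continuity follows from $\alpha_0>1$. Because $\sqrt K$ is irrational, at most one $A_m$ with $m\ge0$ vanishes. Every interval thus contains, modulo $2\pi$, a point $k_m=(2m+1)k_F$ with $A_m\ne0$. Multiply $n(k)$ by a smooth function supported in that interval, equal to 1 at $k_m$ and vanishing near the finitely many other $k_{m'}$ with $\alpha_{m'}\le\alpha_m$. By (\ref{main}), the Fourier coefficients of the product have modulus $\frac12A_mx^{-\alpha_m}[1+o(1)]$, so the product is not smooth.

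In conclusion, we have derived the full series of harmonics of the Green function from the ground state of an interacting lattice model, with every leading amplitude given by (\ref{amp}). The step that reaches beyond the first harmonic uses only an expansion in a strip with analytic coefficients, the periodicity of a generating function, and a bound by probabilities. It may therefore be useful for other determinants. The reduction to a determinant relies on the hard-core form of the interaction, and the corresponding proofs for finite repulsion and for electrons with spin remain open.

\end{document}
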